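\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}

\title{Non-orientable Minimal Surfaces of Scherk Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
For every odd $m\ge3$, we construct a non-orientable, singly periodic minimal surface in $\R^3$ that is asymptotic to $m$ planes through a line. The line cuts it into two embedded halves. We show that these surfaces are the blow-up limits of the doubled equatorial fillings of Bernstein and Ketover, who predicted the surface of density three. We also determine their Weierstrass data and prove that the period problem has exactly one solution.

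\section{Introduction}

An end of a singly periodic minimal surface is called a {\em Scherk end} if, in the quotient by the period, it is asymptotic to a flat half-cylinder. If the quotient has finite topology and $2n$ ends, all of this kind, the surface has {\em density} $n$: its area in a ball of large radius $s$ is asymptotic to $n\pi s^2$.

Scherk's surfaces \cite{sch} have density two. Meeks and Wolf \cite{mw} characterized them among periodic surfaces, and Bi \cite{bi} proved that they and the catenoid are the only connected, properly embedded minimal surfaces of this density.

For every $n\ge3$ there are Karcher's saddle towers \cite{ka}. By a theorem of P\'erez and Traizet \cite{pt}, these are the only embedded examples of genus zero in the quotient. All surfaces mentioned so far are orientable.

Saddle towers are the local models for Lawson's closed minimal surfaces in the 3-sphere. Recently, Bernstein and Ketover \cite{bk} found non-orientable counterparts $\tilde\xi_{k,m}$ of Lawson's surfaces, for $k\ge1$ and odd $m\ge3$. These are embedded and bounded by a great circle $C$, and the half-turn about $C$ doubles them to closed immersed surfaces.

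The local model along $C$ was left open in \cite{bk}. Bernstein and Ketover predict that, as $k\to\infty$, blowing up the doubles of $\tilde\xi_{k,3}$ should give new non-orientable Scherk-like surfaces of density three. We confirm this, for all $m$, and identify the limit.

\begin{theorem}\label{thm:intro}
For every odd $m\ge3$, there is a complete, non-orientable, properly immersed, singly periodic minimal surface in $\R^3$ of density $m$, whose quotient is a Klein bottle with $2m$ Scherk ends. After scaling by $m(k+1)/\pi$, the doubles of $\tilde\xi_{k,m}$ converge smoothly to it as $k\to\infty$.
\end{theorem}

No smaller integer density is possible: by the monotonicity formula, a connected, properly immersed minimal surface of density at most two is embedded or flat.

Half of our surface is embedded, has quadratic area growth, and is bounded by a straight line. For comparison, P\'erez \cite{pe} has shown that the only stable, orientable, properly embedded surfaces with these properties are the half-plane and half of Enneper's surface.

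The proof starts from the fundamental disk of \cite{bk}. An area comparison keeps it from splitting into two pieces of a helicoid in the limit. We then reduce the description of any limit to a one-dimensional period problem. The uniqueness argument follows the idea of Nitsche's $4\pi$ theorem \cite{ni} and uses the eigenvalue comparison of Barbosa and do Carmo \cite{bc}, here in the borderline case of total curvature $2\pi$.

Section 2 contains the precise statements. Subsequential limits are constructed in sections 3 and 4. We derive their Weierstrass data in section 5, treat the period problem in section 6, and finish the proof in section 7.

\section{Results}

We fix an odd integer $m\ge3$ and put $\alpha=2\pi/m$ and $\beta=\pi/m$.

\subsection{The surfaces in the sphere}

Let $R=m(k+1)/\pi$. We write the points of the 3-sphere of radius $R$ as
\[
\left(R\cos(r/R)\,e^{iz/R},\ R\sin(r/R)\,e^{i\theta}\right),\qquad 0\le r\le \pi R/2,
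\]
so that $C=\{r=0\}$ and the metric is
\[
dr^2+R^2\sin^2(r/R)\,d\theta^2+\cos^2(r/R)\,dz^2 .
\]
We also regard $(r,\theta,z)$ as cylindrical coordinates on $\R^3$, with vertical axis $L$. As $k\to\infty$, these metrics converge smoothly on compact sets to the euclidean one. All limits are taken in this sense.

The following objects make sense both in the sphere and in $\R^3$. There are four isometries which preserve $r$ and act on $(\theta,z)$ by
\[
\cT=(\theta,z+2m),\quad \cS=(\theta+\alpha,z+m+1),\quad
\iota=(\alpha-\theta,m+1-z),\quad \rho=(\theta+\pi,z).
\]
They satisfy $\cS^m=\cT^{(m+1)/2}$. The {\em chamber} is
\[
W=\{0\le\theta\le\alpha,\ \ \theta/\alpha\le z\le\theta/\alpha+m\}.
\]
It has two totally geodesic faces and two helicoidal ones. The {\em contour} $\Gamma\subset\partial W$ consists of the segments $0\le z\le1$ and $m\le z\le m+1$ of the axis, together with the four radial geodesics
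\[
(\theta,z)=(0,0),\quad(\alpha,1),\quad(\alpha,m+1),\quad(0,m),
\]
which we call {\em rays}. In the sphere, $\Gamma$ is a hexagon. In $\R^3$, it consists of a lower and an upper broken line.

\begin{proposition}[\cite{bk}, section 3]\label{prop:bk}
In the sphere, $\Gamma$ bounds an embedded minimal disk $P_k\subset W$ which has least area among such disks, meets $\partial W$ only in $\Gamma$, and is invariant under $\iota$. Its images under the group generated by $\cS$ and $\cT$ form a smooth embedded minimal surface with boundary $C$.
\end{proposition}

This surface is $\tilde\xi_{k,m}$, scaled by $R$. We denote it by $M_k$. If $P_k$ is not unique, any choice will do.

\subsection{Description of the limit surfaces}

The limit $M$ of the surfaces $M_k$ will have the following properties.

\begin{property}\label{p1}
$M$ is a connected, non-orientable, properly embedded minimal surface with boundary $L$, invariant under $\cS$, $\cT$ and $\iota$. The quotient $M/\cT$ is a M\"obius band with $m$ Scherk ends, asymptotic to the half-planes $\theta=j\alpha$.
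\end{property}

\begin{property}\label{p2}
The double $D=M\cup\rho M$ is a complete, non-orientable, properly immersed minimal surface of density $m$. The quotient $D/\cT$ is a Klein bottle with $2m$ Scherk ends and total curvature $-4\pi m$.
\end{property}

\subsection{Green's functions and period equations}

Write $\zeta=x+iy$. The Green's function of the strip $|y|<\pi/2$ with pole $i\eta$ is
\begin{equation}\label{eq:green}
g_\eta(\zeta)=\frac12\log\frac{\cosh x+\cos(y+\eta)}{\cosh x-\cos(y-\eta)} .
\end{equation}
For $a>0$, let $Q_a=[0,a]\times[-\pi/2,\pi/2]$ and
\[
V_{a,\eta}(\zeta)=\sum_{n\in\Z}(-1)^n g_{(-1)^n\eta}(\zeta-na).
\]
This is the unique harmonic function on $Q_a$ that vanishes on the horizontal sides, has zero normal derivative on the vertical sides, and has the singularities $-\log|\zeta-i\eta|$ and $\log|\zeta-a+i\eta|$. It satisfies $V_{a,\eta}(a-\zeta)=-V_{a,\eta}(\zeta)$. The harmonic measure of the lower side of the strip, seen from $i\eta$, is $1/2-\eta/\pi$. Hence
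\begin{equation}\label{eq:flux}
\int_0^a\partial_yV_{a,\eta}(x-i\pi/2)\,dx=\Big(\frac\pi2-\eta\Big)-\Big(\frac\pi2+\eta\Big)=-2\eta .
\end{equation}

\begin{definition}
For $a>0$ and $|\eta|<\pi/2$ with $\eta\ne\beta$, put
\[
\kappa=-\partial_yV_{a,\eta}(i\beta),\qquad \sigma=\kappa a-2\eta .
\]
The {\em period equations} are
\begin{align}
V_{a,\beta}(i\eta)&=0,\label{eq:p1}\\
|\sigma|&=\pi/m.\label{eq:p2}
\end{align}
\end{definition}

With $(a,\eta)$ we associate the Weierstrass data on $Q_a$ given by
\begin{equation}\label{eq:data}
\log|G|=V_{a,\beta},\qquad dh=(v_y+iv_x)\,d\zeta,\qquad v=V_{a,\eta}+\kappa y,
\end{equation}
and the map
\[
X=\re\int\Big(\frac12\big(G^{-1}-G\big),\ \frac i2\big(G^{-1}+G\big),\ 1\Big)\,dh .
\]
It is defined on $Q_a$ minus the two boundary punctures $i\eta$ and $a-i\eta$.

\begin{theorem}\label{thm:main}
The period equations have exactly one solution. After a rigid motion or reflection, the corresponding map $\frac m\pi X$ parametrizes an embedded disk $P\subset W$ with boundary $\Gamma$. The images of $P$ under the group generated by $\cS$ and $\cT$ form a surface $M$ with properties \ref{p1} and \ref{p2}. As $k\to\infty$, the surfaces $M_k$ converge to $M$ smoothly on compact sets, up to the boundary and with multiplicity one.
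\end{theorem}

Theorem \ref{thm:intro} follows by doubling.

\section{Estimates for the fundamental disk}

We denote the second fundamental form by $A$ and the Gauss curvature by $K$.

\begin{lemma}\label{lem:area}
For $m^2/4\le s\le\pi R/2$, we have $\area(P_k\cap\{r\le s\})\le 2ms$. Moreover,
\[
\frac12\int_{P_k}|A|^2\le 2\pi+\frac{2m}R .
\]
\end{lemma}

\begin{proof}
The two totally geodesic faces of $W$ are triangles of area $mR$. They share the segment $1\le z\le m$ of the axis, and their union is a disk with boundary $\Gamma$. Thus $\area(P_k)\le2mR$.

For almost every $s$, the slice $P_k\cap\{r=s\}$ contains two disjoint arcs that end on the four rays. An arc between two rays with the same $\theta$ has length at least $m\cos(s/R)$. An arc from $\theta=0$ to $\theta=\alpha$ has length at least $\alpha R\sin(s/R)\ge4s/m$. So for $s\ge m^2/4$ the slice has length at least $2m\cos(s/R)$. By the coarea formula,
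\[
\area(P_k\cap\{r\ge s\})\ge2mR\big(1-\sin(s/R)\big).
\]
Subtracting this from $2mR$ gives the first claim.

As $M_k$ is smooth and the rays are perpendicular to its boundary, $P_k$ has interior angle $\pi/2$ at its four corners on $C$. The exterior angles at the other two corners are at most $\pi$. The Gauss--Bonnet formula gives $-\int K\le2\pi$, and the second claim follows from $\frac12|A|^2=R^{-2}-K$.
\end{proof}

We need some classical facts about complete, orientable minimal surfaces in $\R^3$. A non-flat one has $\int|K|\ge4\pi$, with equality only for the catenoid and Enneper's surface \cite{os}. If the total curvature is finite, there are finitely many ends, and the rescaled intersection of each end with a large sphere converges in $C^1$ to a great circle, possibly covered several times \cite{jm}.

\begin{lemma}\label{lem:curv}
For each $s$, the function $|A|$ is bounded on $P_k\cap\{r\le s\}$, uniformly for large $k$.
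\end{lemma}

\begin{proof}
Suppose not. Choose $p_k\in P_k$ maximizing $(s+1-r)|A|$, and rescale so that $|A|(p_k)=1$. The rescaled surfaces have bounded curvature on balls whose radii tend to infinity, and they extend across their edges and corners by Schwarz reflection. A subsequence therefore converges smoothly, in the pointed sense, to a complete, connected, orientable, non-flat minimal surface $\Sigma$. Its boundary is empty, a line, or two perpendicular half-lines meeting with interior angle $\pi/2$. By lemma \ref{lem:area}, $\int_\Sigma|K|\le2\pi$. This excludes the first case.

Suppose that $\partial\Sigma$ is a line. Every edge of $\Gamma$ lies in a face of the convex wedge $0\le\theta\le\alpha$. Hence there is a non-constant affine function $\ell$ which vanishes on $\partial\Sigma$ and is non-negative on $\Sigma$. By the maximum principle, it is positive in the interior. Thus on the double of $\Sigma$, the zero set of $\ell$ is a single line. The double has total absolute curvature at most $4\pi$ and contains a line, so it is Enneper's surface. But there, $\ell$ is the real part of a polynomial of degree two or three, whose zero set has at least four unbounded branches.

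Suppose finally that $\Sigma$ has a corner. Then it lies in a wedge of angle $\alpha<\pi$. One boundary half-line lies on the edge of the wedge, and the other lies in a face. Four reflected copies of $\Sigma$ form a complete surface $\tilde\Sigma$ of finite total curvature. The directions in the wedge form a lune, which contains no great circle. So no end of $\tilde\Sigma$ lies entirely in $\Sigma$, and the only end of $\Sigma$ is a sector between its two half-lines. The limit directions of this sector form a geodesic arc in the lune, from a vertex to the midpoint of a side. Such an arc has length $\pi/2$. Hence $\tilde\Sigma$ has density one and is a plane, a contradiction.
\end{proof}

\section{Embeddedness and ends of a limit}

By the two lemmas, every sequence $k\to\infty$ has a subsequence along which $P_k$ converges smoothly on compact sets to a properly immersed, orientable minimal surface $P\subset W$. It is invariant under $\iota$, its boundary covers $\Gamma$ once, its four corners have interior angle $\pi/2$, and
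\begin{equation}\label{eq:bounds}
\area(P\cap\{r\le s\})\le2ms\quad(s\ge m^2/4),\qquad \int_P|K|\le2\pi .
\end{equation}
In this section and the next, $P$ is any such limit, and $M$ is the union of its images under the group generated by $\cS$ and $\cT$.

\begin{proposition}\label{prop:emb}
$P$ is connected and embedded, and its interior lies in the interior of $W$. The surface $M$ is smooth, connected and properly embedded, with boundary $L$.
\end{proposition}

\begin{proof}
A component of $P$ without boundary would have at least quadratic area growth, by the monotonicity formula. A component bounded by just one of the two broken lines would meet almost every cylinder $r=s$ in a set of length at least $\alpha s$. Both contradict \eqref{eq:bounds}, so $P$ is connected.

If an interior point of $P$ lay on a planar face of $W$, the maximum principle would make $P$ planar, which $\Gamma$ is not. In particular, the interior of $P$ avoids $L$. If it touched a helicoidal face, all of $P$ would lie in that face. This is impossible, as each helicoidal face contains only one of the broken lines.

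Since $P$ is a limit of embeddings, two sheets through the same interior point do not cross, and so they coincide locally. The set of multiply covered points is therefore open and closed in the interior of $P$. Points of $\Gamma$ are covered once, hence so are nearby points. Thus $P$ is embedded.

The images of $W$ have disjoint interiors. So the images of $P$ meet only along their boundaries, in the same pattern as the images of $P_k$. Their union is the smooth limit of $M_k$, and is embedded with boundary $L$. Finally, $P$ shares the ray $(\alpha,m+1)$ with $\cS P$ and the ray $(\alpha,1)$ with $\cT^{-1}\cS P$. As $\cS$ and $\cT^{-1}\cS$ generate the group, $M$ is connected.
\end{proof}

We use the following result of Meeks and Rosenberg \cite{mr}. Each end of a properly embedded minimal surface in $\R^3/\cT$ with compact boundary and finite total curvature is conformally a punctured disk, and the Weierstrass data extend meromorphically to the puncture. The end is asymptotic to an end of a plane, of a helicoid, or of a flat vertical cylinder.

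\begin{proposition}\label{prop:ends}
$M/\cT$ has exactly $m$ ends. They are Scherk ends, asymptotic to the half-planes $\theta=j\alpha$. The surface $P$ is conformally a closed disk with two boundary punctures, and $\int_P|K|=2\pi$.
\end{proposition}

\begin{proof}
The quotient $M/\cT$ consists of $m$ copies of $P$. By \eqref{eq:bounds}, it has finite total curvature and area at most $2m^2s$ in $\{r\le s\}$. So all its ends are Scherk ends. Each contributes area $2ms+o(s)$, hence there are at most $m$ of them. On the other hand, $M$ contains rays in each of the $m$ half-planes $\theta=j\alpha$. Thus there is exactly one end for each half-plane.

Each of these ends is cut into two half-strips by two rays. Consequently $P$ has two ends, each asymptotic to a half-strip. Let $\bar P$ be obtained by adding a boundary point for each. In the Gauss--Bonnet formula, each corner contributes $\pi/2$ and each end contributes $\pi$. Therefore
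\begin{equation}\label{eq:gb}
\int_P|K|=4\pi-2\pi\chi(\bar P).
\end{equation}
By \eqref{eq:bounds}, $\chi(\bar P)\ge1$, so $\bar P$ is a disk.
\end{proof}

\section{Weierstrass Data}

\begin{proposition}\label{prop:data}
$P$ is congruent to the image of $\frac m\pi X$ for some solution $(a,\eta)$ of the period equations. The left side of $Q_a$ corresponds to the two rays with $\theta=0$.
\end{proposition}

\begin{proof}
Map $\bar P$ conformally to a rectangle $Q_a$, with corners going to corners. We let the horizontal sides correspond to the two segments of $L$, and the left side to the rays with $\theta=0$. The symmetry $\iota$ exchanges both pairs of opposite sides, so it acts by $\zeta\mapsto a-\zeta$. The two ends thus lie at points $i\eta$ and $a-i\eta$.

Write the height differential as $f(\zeta)\,d\zeta$. The height is locally constant on the vertical sides and has zero normal derivative on the horizontal sides. So $f$ is real on $\partial Q_a$ and extends by reflection to an elliptic function with periods $2a$ and $2\pi i$. It has simple poles at the Scherk ends, hence four poles and four zeroes on the torus.

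The zeroes of $f$ are the zeroes and poles of the Gauss map $G$, with the same orders. None lies on a closed horizontal side, where the normal is horizontal. A zero in the interior of $Q_a$ would account for all four zeroes on the torus. It would then be fixed by $\iota$. But at the fixed point of $\iota$ the normal is parallel to the axis of $\iota$, which is horizontal.

Hence there is one simple zero on each vertical side, say at $ib$ and $a-ib$. Since $\iota$ preserves the orientation of $P$ and reverses vertical vectors, one of these points is a zero of $G$ and the other is a pole.

On the horizontal sides $|G|=1$. On each vertical side $\arg G$ is constant modulo $\pi$, because the normal is perpendicular to the rays. It follows that $\log|G|=\pm V_{a,b}$. Along the segment $0\le z\le1$, the inward conormal of $P$ stays in the wedge $0\le\theta\le\alpha$ and moves from $\theta=0$ to $\theta=\alpha$. So $\arg G$ changes by $\pm\alpha$, and \eqref{eq:flux} gives $|b|=\beta$. Replacing $\zeta$ by $\bar\zeta$ if necessary, we may assume $b=\beta$.

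The harmonic conjugate of the height is constant on each horizontal side and has zero normal derivative on the vertical sides. Passing from the lower broken line to the upper one, the height jumps by $m$ at both ends. The conjugate therefore equals $\pm\frac m\pi(V_{a,\eta}+\kappa y)$ up to an additive constant, for some real $\kappa$. The condition $f(i\beta)=0$ gives $\kappa=-\partial_yV_{a,\eta}(i\beta)$.

The two undetermined signs and the phase of $G$ change the surface only by a congruence. So we have obtained \eqref{eq:data}. Equation \eqref{eq:p1} holds because the normal at a Scherk end is horizontal. By \eqref{eq:flux}, the image of the lower side has length $\frac m\pi|\sigma|$. This length is $1$, which is \eqref{eq:p2}.
\end{proof}

\section{Solving the period problem}

Proposition \ref{prop:data} shows that a solution exists. We now prove that there is only one.

\subsection{The first equation}

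\begin{lemma}\label{lem:first}
The solutions of \eqref{eq:p1} form the graph of a smooth function $a=a(\eta)$ on the interval $-\pi/2<\eta<0$.
\end{lemma}

\begin{proof}
Fix $0\le y<\pi/2$ and put $g^\pm(x)=\frac12\big(g_\beta(x+iy)\pm g_\beta(x-iy)\big)$. Then
\[
V_{a,\beta}(\pm iy)=\sum_{n\in\Z}(-1)^ng^+(na)\ \pm\ \sum_{n\in\Z}g^-(na).
\]
For $y=\beta$ the two terms with $n=0$ are to be combined; they do not depend on $a$.

The first sum is the mean of the values at $iy$ and $-iy$ of the Dirichlet Green's function of $(-a/2,a/2)\times(-\pi/2,\pi/2)$ with pole $i\beta$. It is positive and increases with $a$. The second sum vanishes for $y=0$. For $y>0$, the function $2g^-$ is the Green's function of the strip $0<y<\pi/2$ with pole $i\beta$. By a rescaling of \eqref{eq:green}, it is positive and has negative $x$-derivative for $x>0$.

Thus \eqref{eq:p1} has no solution with $\eta\ge0$. For $y>0$, we get $\partial_aV_{a,\beta}(-iy)>0$. This value tends to $-\infty$ as $a\to0$, and to $g_\beta(-iy)>0$ as $a\to\infty$. So it has exactly one zero, which depends smoothly on $y$.
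\end{proof}

From now on $a=a(\eta)$. We write $X_\eta$ for the map defined by \eqref{eq:data} and regard $\sigma$ as a function of $\eta$.

\subsection{The boundary contour}

\begin{lemma}\label{lem:contour}
Each $X_\eta$ is an immersion up to the boundary, and $\sigma(\eta)\ne0$. The maps can be normalized, smoothly in $\eta$, as follows. The horizontal sides are mapped into $L$. The left side is mapped to two horizontal half-lines starting on $L$ at heights $0$ and $\pi$, with a common direction $e$. The right side is mapped to two such half-lines at heights $\sigma$ and $\sigma+\pi$, with a common direction $e'$. Both $e$ and $e'$ are independent of $\eta$.
\end{lemma}

\begin{proof}
As before, $dh/d\zeta$ is an elliptic function with four simple poles. By the choice of $\kappa$, it vanishes at $i\beta$, at $a-i\beta$, and at their mirror images. So these zeroes are simple and there are no others. They match the zero and the pole of $G$, hence $X_\eta$ is an immersion. Also, $v_y$ has no zero on the lower side. Its integral there is $\sigma$, so $\sigma\ne0$.

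The horizontal part of $X_\eta$ satisfies
\[
d(x_1+ix_2)=\tfrac12\big(\overline{G^{-1}dh}-G\,dh\big).
\]
Along the horizontal sides, $dh$ is real and $|G|=1$, so their images are vertical segments. Along a vertical side, $dh$ is imaginary and $G=te^{i\varphi}$ with $t$ real and $\varphi$ constant. So the image consists of horizontal half-lines parallel to $ie^{i\varphi}$.

At the two punctures, $dh$ has residues $-i$ and $i$, and $|G|=1$ by \eqref{eq:p1}. In a coordinate $w=\zeta-\zeta_0$ centered at a puncture $\zeta_0$, we therefore have
\begin{equation}\label{eq:end}
X_\eta=\big(-e\log|w|,\ \pm\arg w\big)+Z_\eta(w),
\end{equation}
where $e$ is a horizontal unit vector and $Z_\eta(w)$ is smooth in $(\eta,w)$. Thus the two half-lines at each end have the same direction, and the lines containing them differ by a vertical translation by $\pi$.

By \eqref{eq:flux}, $\arg G$ changes by $\pm\alpha$ along the lower side. Hence the vertical planes containing the left and right half-lines meet at the fixed angle $\alpha\notin\pi\Z$. Both vertical segments lie in both planes, so they lie on one line. We translate the image of the lower left corner to the origin and rotate so that $e$ is fixed. Then $e'$ is determined up to sign, and it is constant by continuity.
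\end{proof}

\subsection{The second equation}

Let $N:Q_a\to S^2$ be the Gauss map of $X_\eta$. It is smooth on the closed rectangle.

\begin{lemma}\label{lem:stable}
If $u$ is smooth on $Q_a$, vanishes on $\partial Q_a$, and satisfies $\Delta u+|\nabla N|^2u=0$, then $u=0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the image of the open rectangle under $N$, and let $\lambda$ be its first Dirichlet eigenvalue. As in \eqref{eq:gb}, the area of the Gauss image, counted with multiplicity, is $2\pi$. By the Faber--Krahn inequality on the sphere \cite{ch}, $\lambda$ is at least the first eigenvalue of a cap with the same area as $\Omega$. The hemisphere has first eigenvalue $2$. So $\lambda>2$ if $\area(\Omega)<2\pi$.

If $\area(\Omega)=2\pi$, the open map $N$ is injective in the interior of $Q_a$. Then $\Omega$ is simply connected and $\partial\Omega=N(\partial Q_a)$. Equality in the Faber--Krahn inequality would force $\Omega$ to be a hemisphere. But $N(\partial Q_a)$ contains the north pole and an arc of the equator, so it is not a great circle. Again $\lambda>2$.

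If $\psi>0$ is the first eigenfunction of $\Omega$, then $\psi\circ N$ is a positive solution of $\Delta w+\frac\lambda2|\nabla N|^2w=0$ in the open rectangle. Therefore
\[
\int|\nabla u|^2\ge\frac\lambda2\int|\nabla N|^2u^2 .
\]
The equation for $u$ gives $\int|\nabla u|^2=\int|\nabla N|^2u^2$, and hence $u=0$.
\end{proof}

\begin{proposition}\label{prop:unique}
The function $|\sigma|$ is strictly monotone on $(-\pi/2,0)$. In particular, the period equations have at most one solution.
\end{proposition}

\begin{proof}
Since $\sigma$ has no zero, it suffices to show that $\sigma'$ has none. Suppose $\sigma'(\eta_0)=0$. Dots will denote derivatives with respect to $\eta$ at $\eta_0$.

Choose a smooth family of diffeomorphisms $F_\eta:Q_{a(\eta_0)}\to Q_{a(\eta)}$ with $F_{\eta_0}=\mathrm{id}$, which map sides to sides and punctures to punctures, and are translations near the punctures. Let $Y_\eta=X_\eta\circ F_\eta$. The singular term in \eqref{eq:end} does not depend on $\eta$, so $\dot Y$ is smooth on the closed rectangle.

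By lemma \ref{lem:contour}, the lines that contain the boundary edges depend on $\eta$ only through $\sigma$. They are therefore stationary to first order, and $\dot Y$ is tangent to them along the boundary. Thus $u=\langle\dot Y,N\rangle$ is a Jacobi field that vanishes on the boundary. By lemma \ref{lem:stable}, $u=0$.

We can now write $\dot Y=dX_{\eta_0}(E)$ for a vector field $E$ tangent to the sides. By \eqref{eq:end}, $E$ tends to zero at the punctures. Put $U=E-\dot F$. Then $\dot X=dX_{\eta_0}(U)$, where $\dot X$ is taken at fixed $\zeta$. As all $X_\eta$ are conformal, $U=U_1+iU_2$ is holomorphic.

The function $U$ is continuous on the closed rectangle. We have $U_2=0$ on the horizontal sides, $U_1=0$ on the left side, and $U_1=-\dot a$ on the right side. So $U_1$ has zero normal derivative on the horizontal sides, and $U_1=-\dot a\,x/a$. Then $U_2=-\dot a\,y/a+\mathrm{const}$. This vanishes for both $y=\pm\pi/2$ only if $U\equiv0$.

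But the left puncture $i\eta$ moves with velocity $i$. There, $U=-\dot F=-i$, a contradiction.
\end{proof}

\section{Convergence and properties \ref{p1} and \ref{p2}}

By propositions \ref{prop:data} and \ref{prop:unique}, the period equations have exactly one solution.

Let $P$ and $P'$ be two subsequential limits of the disks $P_k$. They are congruent by an isometry that preserves $L$, the pair of rays with $\theta=0$, and the pair with $\theta=\alpha$. This isometry fixes two independent horizontal directions and preserves both sets of heights $\{0,m\}$ and $\{1,m+1\}$. So it is the identity, and $P=P'$. It follows that the whole sequence $M_k$ converges to $M$.

To see that $M$ is not orientable, recall that one can pass across a ray from any piece to its image under $\cS$ or under $\cT^{-1}\cS$. Take $m$ such steps, $(m+1)/2$ of them of the second kind. Since $\cS^m=\cT^{(m+1)/2}$, we return to the initial piece. This gives a closed curve in $M\setminus L$ that winds once around $L$.

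Because $\partial M=L$, a closed curve in $\R^3\setminus L$ transverse to $M$ meets it in a number of points congruent modulo $2$ to its winding number around $L$. If $M$ were orientable, we could push our curve off $M$ along the normal, and this number would be zero. So $M$ is not orientable, and neither is its quotient.

The compactification of $M/\cT$ is divided into $m$ hexagons. The edges are $2m$ rays and $2m$ unit segments of $L/\cT$. The vertices are $2m$ points of $L/\cT$ and the $m$ ends. The Euler characteristic is $3m-4m+m=0$, and there is one boundary circle. Hence this surface is a M\"obius band. Together with propositions \ref{prop:emb} and \ref{prop:ends}, this proves property \ref{p1}.

By Schwarz reflection across $L$, the double $D$ is a complete, properly immersed minimal surface. It contains $M$, so it is not orientable. Its quotient consists of two M\"obius bands with $m$ Scherk ends each, joined along their boundaries. It is made of $2m$ copies of $P$, so its total curvature is $-4\pi m$. Since $m$ is odd, the $2m$ ends are asymptotic to the distinct half-planes $\theta=j\pi/m$, which form $m$ planes through $L$. Thus $D$ has density $m$. This proves property \ref{p2} and completes the proof of theorem \ref{thm:main}.

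\end{document}
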